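\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{defn}[theorem]{Definition}

\title{Lengths of Maximal Chains in Local Domains and Local UFDs\\ with a Given Completion}
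\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a complete local ring $T$, we ask which sets of integers occur as the set of lengths of all maximal chains of prime ideals in a local domain, or in a local unique factorization domain, with completion $T$. We give necessary and sufficient conditions when the irreducible components of $\Spec T$ are regular or, more generally, are normal with Grothendieck group of rank one. With no hypothesis on the components, we show that one domain with an isolated singularity omits every length that can be omitted, and that this domain is a UFD when $\dep T>1$. As an application, for all $2<m<n$ we obtain a catenary local UFD of dimension $n$ whose completion has a component of dimension $m$.
\end{abstract}

\section{Introduction}

For a local domain $A$, let $\cL(A)$ be the set of lengths of its \textit{maximal chains}, that is, of the saturated chains of prime ideals from $(0)$ to the maximal ideal. The domain is catenary exactly when $\cL(A)=\{\dim A\}$. Nagata \cite{nagata} gave the first examples in which $\cL(A)$ is larger, and Heitmann \cite{heitmann79} showed that every finite partially ordered set has a saturated embedding in the spectrum of a Noetherian domain. Noncatenary normal domains were found by Ogoma \cite{ogoma}, and noncatenary UFDs by Heitmann \cite{heitmann93}. Avery, Booms, Kostolansky, Loepp, and Semendinger then determined the completions of noncatenary domains and UFDs in \cite[Theorems 2.10 and 3.7]{avery}. To state their result, put
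\[\cD(T)=\{\dim(T/P) \mid P\in\Min T\}.\]
If $T$ is the completion of a local domain, then it is the completion of a noncatenary one if and only if some $m\in\cD(T)$ satisfies $1<m<\dim T$. The same holds for UFDs with $2<m<\dim T$.

Later work has produced chains of several prescribed lengths in UFDs \cite{ls} and in quasi-excellent domains \cite{baron}, arbitrary finite partially ordered sets in the spectra of UFDs \cite{colbert}, and UFDs with infinitely many noncatenary quotients \cite{bonat,dugan}. All of these results make chains appear. To determine the possible sets $\cL(A)$ for a given $T$, one must also decide when a length allowed by \cite{avery} can be kept from appearing. We know of no earlier result on this question.

We prove two main results. Call an integer $m\geq2$ \textit{isolated} if some nonempty union of $m$-dimensional components of $\Spec T$ meets the remaining components in dimension at most $m-2$, and let $\cI(T)$ be the set of isolated integers. Let $T$ be the completion of a local domain of dimension at least three. Our first result, Theorem \ref{exact}, assumes that each component is normal with Grothendieck group of rank one, as is the case for regular components. It says that the sets $\cL(A)$ are then exactly the sets $L$ with
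\[\cI(T)\subseteq L\subseteq \cD(T)\setminus\{1\}.\]
For UFDs one adds the conditions $\dep T>1$ and $2\notin L$. Within this class of rings, the theorems of \cite{avery} say when some $L\neq\{\dim T\}$ occurs, while the case $L=\{\dim T\}$ characterizes the completions of catenary domains and catenary UFDs. The existence statement behind this result, Theorem \ref{general}, needs no hypothesis on the components and strengthens the existence statements in both characterizations of \cite{avery}. Our second result, Theorem \ref{least}, also needs no such hypothesis. It says that there is a least set among the $\cL(A)$, and that it is attained by a domain with an isolated singularity, which is a UFD if $\dep T>1$. Example \ref{cone} shows that this least set can be larger than $\cI(T)$, so the hypothesis of the first result cannot be dropped.

Local rings are Noetherian throughout, and we regard a local ring $A$ as a subring of its completion $\widehat A$. The \textit{dimension} of a prime ideal $P$ of $T$ is $\dim(T/P)$, and the \textit{components} of $T$ are the sets $V(P)$ with $P\in\Min T$. We call $T$ \textit{torsion-free} if it is torsion-free over its prime subring $\Lambda$ and $\Lambda$ is a domain. In that case $\Lambda$ is $\mathbb Z$ or $\mathbb F_p$, and $T$ is flat over $\Lambda$. We write $\ell$ for length, $G_0$ for the Grothendieck group of finitely generated modules or coherent sheaves, and $K_0$ for that of perfect complexes.

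\section{Constructing Local Domains with a Given Completion}

\subsection{Background}

The completions of domains and of UFDs were determined by Lech and by Heitmann. We will use only the necessity of their conditions.

\begin{theorem}[{\cite[Theorem 1]{lech}, \cite[Theorems 1 and 8]{heitmann93}}]\label{lechheitmann}
A complete local ring $T$ of dimension at least two is the completion of a local domain if and only if it is torsion-free and $\dep T>0$. It is the completion of a local UFD if and only if it is torsion-free and $\dep T>1$.
\end{theorem}

Following \cite{heitmann93,heitmann94}, we will build subrings of $T$ by adjoining generic elements transfinitely often. The elements are supplied by the following variant of \cite[Lemmas 2 and 3]{heitmann93}.

\begin{lemma}\label{avoid}
Let $(T,M)$ be a complete local ring of positive dimension. Then $T$ is uncountable, and it is not the union of fewer than $|T|$ cosets of nonmaximal prime ideals.
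\end{lemma}

\begin{proof}
Let $\Gamma\subseteq T$ be a set of representatives for $T/M$. Since $T=\varprojlim T/M^n$, we have $|T|\leq|\Gamma^{\mathbb N}|$. For $\lambda\in\Gamma^{\mathbb N}$ and $y\in M$, put $\lambda(y)=\sum_{n\geq1}\lambda_ny^n$. If $\lambda\neq\mu$, then $\lambda(y)-\mu(y)$ is a unit times a power of $y$. So the elements $\lambda(y)$ are distinct modulo any prime ideal not containing $y$. In particular, $|T|=|\Gamma^{\mathbb N}|$ is uncountable.

Write $M=(y_1,\dots,y_s)$, and consider a family of fewer than $|T|$ cosets $t+Q$ with $Q\neq M$. Assign to each coset the largest $j$ with $y_j\notin Q$. Choose $u_1,\dots,u_s$ in turn, with $u_j$ of the form $\lambda(y_j)$, so that $u_1+\dots+u_j$ lies in no coset assigned to $j$. This is possible because each such coset excludes at most one $\lambda$. For such a coset we have $u_{j+1},\dots,u_s\in Q$, so $u_1+\dots+u_s$ lies in no member of the family.
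\end{proof}

\subsection{The Construction}

In this subsection, $(T,M)$ is a torsion-free complete local ring and $J\subseteq M$ is an ideal containing a nonzerodivisor. We construct a domain with completion $T$ that agrees with $T$ modulo $J$ and is locally a localized polynomial ring over $\Lambda$ away from $J$. The only equations we solve are those given by the Koszul complex on generators of $J$. Their solution spaces are affine spaces away from $J$, and this lets us compute a Grothendieck group at the end. We start by showing that a generic specialization preserves flatness.

\begin{lemma}\label{specialize}
Let $S$ be a ring with $|S|<|T|$, and let $S\to T[X]=T[X_1,\dots,X_s]$ be a ring homomorphism. There is $u\in T^s$ with the following property: if $y\in M$ and $T[1/y][X]$ is flat over $S$, then $T[1/y]$ is flat over $S$ via $X\mapsto u$.
\end{lemma}

\begin{proof}
For each finitely generated ideal $I$ of $S$, put $N_I=T[X]/IT[X]$. There are fewer than $|T|$ such ideals. Choose $u_1,\dots,u_s$ in turn so that $X_i-u_i$ lies in no prime ideal $\mathfrak P$ that satisfies $\mathfrak P\cap T\neq M$ and is associated to one of the modules
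\[N_I/(X_1-u_1,\dots,X_{i-1}-u_{i-1})N_I.\]
The values of $u_i$ excluded by one $\mathfrak P$ form either the empty set or a coset of $\mathfrak P\cap T$, so Lemma \ref{avoid} permits this choice.

Let $y$ be as in the statement. After inverting $y$, each $X_i-u_i$ acts injectively on the displayed module. Hence the Koszul homology $H_1(X-u;N_I[1/y])$ vanishes. The Koszul complex of $X-u$ over $T[1/y][X]$ is an $S$-flat resolution of $T[1/y]$, so this homology is $\Tor_1^S(S/I,T[1/y])$. As $I$ was arbitrary, $T[1/y]$ is flat.
\end{proof}

\begin{lemma}\label{generators}
The ideal $J$ has generators $h_1,\dots,h_\nu$ that are nonzerodivisors, are algebraically independent over $\Lambda$, and are such that each $T[1/h_j]$ is flat over $\Lambda[h]=\Lambda[h_1,\dots,h_\nu]$.
\end{lemma}

\begin{proof}
Write $J=(y_1,\dots,y_\nu)$, and map the polynomial ring $S=\Lambda[H_1,\dots,H_\nu]$ to $T[X_{ij}]$ by $H_i\mapsto y_i+\sum_jy_j^2X_{ij}$. Over $T[1/y_j]$, the images of the $H_i$ are part of a system of polynomial variables, so $T[1/y_j][X]$ is flat over $S$. Specialize as in Lemma \ref{specialize}, and let $h_i$ be the image of $H_i$. The $h_i$ generate $J$ by Nakayama's Lemma. Since $T$ is flat over $S$ at every prime ideal outside $V(J)$, each $T[1/h_j]$ is flat over $S$. Finally, $T\to\prod_jT[1/y_j]$ is injective because $J$ contains a nonzerodivisor. So every nonzero element of $S$ maps to a nonzerodivisor of $T$.
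\end{proof}

Fix these generators. For a $\Lambda[h]$-module $N$, let $K(N)$ be the Koszul complex of $h$ on $N$, with exterior generators $e_1,\dots,e_\nu$ and $de_j=h_j$. For $v\in K_i(T)$ and a subring $R$ of $T$, let $R[v]$ be the ring generated over $R$ by the coordinates of $v$.

\begin{defn}
A ring $R$ with $\Lambda[h]\subseteq R\subseteq T$ is an \textit{$h$-subring} if, for every $j$,
\begin{enumerate}
\item[(i)] $R[1/h_j]$ is a polynomial ring over $\Lambda[h][1/h_j]$, possibly in infinitely many variables, and
\item[(ii)] $T[1/h_j]$ is flat over $R$.
\end{enumerate}
\end{defn}

An $h$-subring is a domain, since it is contained in $R[1/h_1]$.

\begin{lemma}\label{adjoin}
Let $R$ be an $h$-subring with $|R|<|T|$, and let $w\in K_i(T)$ satisfy $dw\in K_{i-1}(R)$. Then there is $v\in w+dK_{i+1}(T)$ such that $R[v]$ is an $h$-subring. Moreover, for each $j$, the coordinates of $v$ at the basis elements not involving $e_j$ are algebraically independent over $R$ and generate $R[v][1/h_j]$ over $R[1/h_j]$.
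\end{lemma}

\begin{proof}
Put $z=dw$. Let $W$ and $X$ be Koszul chains of degrees $i$ and $i+1$ whose coordinates are indeterminates. Let $S=R[W]/(dW-z)$, where we divide by all coordinates of $dW-z$, and map $S\to T[X]$ by $W\mapsto w+dX$.

Fix $j$, and write every chain as $c=c'+e_j\wedge c''$, where $c'$ and $c''$ do not involve $e_j$. The equation $dW=z$ reads
\[dW'+h_jW''=z',\qquad -dW''=z''.\]
Since $dz=0$, we have $dz'=-h_jz''$. Once $h_j$ is inverted, the first equation therefore determines $W''$ and implies the second. Thus
\begin{equation}\label{chart}
S[1/h_j]=R[1/h_j][W'].
\end{equation}
The image of $W'$ is $w'+dX'+h_jX''$. Its coordinates, together with those of $X'$, form a system of polynomial variables for $T[1/h_j][X]$. As $T[1/h_j]$ is flat over $R$, it follows that $T[1/h_j][X]$ is flat over $S$.

Lemma \ref{specialize} now gives $u\in K_{i+1}(T)$ such that every $T[1/h_j]$ is flat over $S$ via $W\mapsto v=w+du$. A flat map from a domain to a nonzero ring is injective, so $S[1/h_j]\cong R[v][1/h_j]$. All the assertions follow from \eqref{chart}.
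\end{proof}

\begin{theorem}\label{construction}
There is a local domain $A=A_J$ with $\widehat A=T$ such that, with $I=J\cap A$, the following hold:
\begin{enumerate}
\item[(i)] $IT=J$ and $A/I=T/J$,
\item[(ii)] $Y=\Spec A\setminus V(I)$ is regular, and the rank map $K_0(Y)\to\mathbb Z$ is an isomorphism, and
\item[(iii)] if $J$ contains a regular sequence of length two, then $A$ is a UFD.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\kappa=|T|$. List the homogeneous elements of $K(T)$ as $(w_\alpha)_{\alpha<\kappa}$, with each element occurring $\kappa$ times and hence cofinally. Put $R_0=\Lambda[h]$. If $dw_\alpha\in K(R_\alpha)$, let $R_{\alpha+1}=R_\alpha[v_\alpha]$, where $v_\alpha$ is given by Lemma \ref{adjoin}. Otherwise let $R_{\alpha+1}=R_\alpha$. Take unions at limit ordinals, and put $R=\bigcup_{\alpha<\kappa}R_\alpha$. We have $|R_\alpha|\leq\max(\aleph_0,|\alpha|)<\kappa$. All these unions are $h$-subrings, since the polynomial variables accumulate and a module flat over each ring of a chain is flat over the union.

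By construction, every $w\in K(T)$ with $dw\in K(R)$ lies in $K(R)+dK(T)$. In other words, $K(T/R)$ is exact. In particular, $R/hR=T/J$.

We claim that $T$ is flat over $R$. Let $F$ be a free resolution of the $R$-module $T/R$. Then $K(R)\otimes F$ is an exact complex of free modules in nonnegative degrees, so $N\otimes K(R)\otimes F$ is exact for every $R$-module $N$. If $hN=0$, this complex is a direct sum of shifted copies of $N\otimes F$. Hence $\Tor_i^R(N,T/R)=0$ for all $i$, and so
\begin{equation}\label{tor}
\Tor_i^R(N,T)=0\quad\text{for all } i>0.
\end{equation}
By taking extensions and direct limits, \eqref{tor} holds for all $(h_1,\dots,h_\nu)$-power torsion modules. Suppose that it holds for all $(h_1,\dots,h_j)$-power torsion modules, and let $N$ be $(h_1,\dots,h_{j-1})$-power torsion. Then it holds for the kernel and cokernel of $N\to N[1/h_j]$. It also holds for $N[1/h_j]$, because $T[1/h_j]$ is flat. So it holds for the image of this map, and then for $N$. Descending induction on $j$ proves the claim.

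Let $A=R_{M\cap R}$. Then $A\to T$ is faithfully flat, so $A$ is Noetherian. We have $A/hA=T/J$, which gives (i). It also shows that $(M\cap A)T=M$ and that the residue fields agree. Together with flatness, this gives $\widehat A=T$.

For $\fp\in Y$, the ring $A_\fp$ is a localization of a polynomial ring over $\Lambda$. Its maximal ideal is generated by polynomials in finitely many of the variables. So $A_\fp$ is a flat local extension of a regular local ring with closed fiber a field, and it is regular. Thus $Y$ is regular and $K_0(Y)=G_0(Y)$.

The scheme $Y$ is stratified by the spectra of the rings $A_j=(A/(h_1,\dots,h_{j-1}))[1/h_j]$. Each $A_j$ is a Noetherian localization of a polynomial ring over $\Lambda$. A finitely generated $A_j$-module therefore comes by flat base change from a polynomial ring over $\Lambda$ in finitely many variables, whose $G_0$ is generated by the free module of rank one. So $G_0(A_j)$ is generated by $[A_j]$. By the localization sequence, $G_0(Y)$ is generated by the classes of $\cO_Y/(h_1,\dots,h_j)$ for $0\leq j<\nu$. These classes vanish for $j\geq1$, because $h_j$ acts injectively on $\cO_Y/(h_1,\dots,h_{j-1})$, as one sees on each chart $\Spec A[1/h_l]$. This proves (ii).

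Under the hypothesis of (iii), $\dep A_\fp\geq2$ for all $\fp\in V(I)$. So $A$ is normal by Serre's criterion, and its class group is $\Pic Y$. The determinant $K_0(Y)\to\Pic Y$ is onto, so $\Pic Y=0$ by (ii), and $A$ is a UFD.
\end{proof}

\begin{remark}
For $J=M$, the existence of a domain or UFD with completion $T$ and an isolated singularity is due to Heitmann \cite{heitmann94}. What we need beyond this is the freedom to choose $J$ and the computation of $K_0(Y)$. Deducing the Noetherian property from flatness after inverting an element is a method of Heinzer, Rotthaus, and Wiegand \cite{hrw}. $\clubsuit$
\end{remark}

\section{Characterizing the Lengths of Maximal Chains}

Local domains of dimension at most two are catenary. So in this section $(T,M)$ is always a complete local ring with $\dim T\geq3$.

\subsection{Background}

The following result of McAdam \cite{mcadam} reduces the study of $\cL(A)$ to prime ideals of dimension one.

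\begin{lemma}\label{mcadam}
Let $A$ be a local domain of positive dimension. Then $m\in\cL(A)$ if and only if $A$ has a prime ideal of dimension one and height $m-1$.
\end{lemma}

\begin{proof}
Such a prime ideal clearly gives a maximal chain of length $m$. For the converse we use two facts about Noetherian rings \cite[Theorems 31.1 and 31.3]{matsumura}. All but finitely many of the prime ideals directly above a prime ideal $\fp$ have height $\height\fp+1$. Also, the middle term of a saturated chain of length two can be replaced in infinitely many ways so that the chain stays saturated. Given a maximal chain $\fp_0\subsetneq\dots\subsetneq\fp_m$, we can therefore replace $\fp_1,\dots,\fp_{m-1}$ in turn so that $\height\fp_i=i$ for $i<m$.
\end{proof}

We translate this into statements about the components of $T$. Part (iii) below is known; see \cite[Lemma 2.9 and the proof of Theorem 3.7]{avery}.

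\begin{lemma}\label{curves}
Let $A$ be a local domain with $\widehat A=T$.
\begin{enumerate}
\item[(i)] Let $\fp\in\Spec A$ have dimension one, and let $Q\in V(\fp T)\setminus\{M\}$. Then $Q$ has dimension one, $Q\cap A=\fp$, and $\height\fp+1$ is the largest dimension of a component through $Q$. If $A_\fp$ is regular, then every component through $Q$ has this dimension.
\item[(ii)] If $I$ is an ideal of $A$ such that $V(IT)\setminus\{M\}$ is nonempty and meets only components of dimension $m$, then $m\in\cL(A)$.
\item[(iii)] We have $\cL(A)\subseteq\cD(T)\setminus\{1\}$. If $A$ is a UFD, then $2\notin\cL(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the ring $T/\fp T$ has dimension one, so $Q$ has dimension one and is minimal over $\fp T$. By flatness, $Q\cap A=\fp$ and $\height Q=\height\fp$. As $T$ is catenary, $\dim(T/P)=\height(Q/P)+1$ for every minimal prime ideal $P\subseteq Q$. If $A_\fp$ is regular, then a regular system of parameters of $A_\fp$ is a regular sequence on $T_Q$. So $T_Q$ is Cohen--Macaulay, and hence equidimensional.

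In (ii), the ideal $I$ lies in a prime ideal of dimension one, and we apply (i) and Lemma \ref{mcadam}. The same two results give the inclusion in (iii). Finally, a height-one prime ideal of a UFD is principal, so it has dimension $\dim T-1\geq2$.
\end{proof}

We will use the computation of $K_0(Y)$ through the following theorem of Thomason and Trobaugh.

\begin{theorem}[{\cite[Key Proposition 5.2.2]{tt}}]\label{thomason}
Let $A$ be a local ring and let $Y\subseteq\Spec A$ be open. A perfect complex on $Y$ whose class in $K_0(Y)$ is an integer multiple of $[\cO_Y]$ is isomorphic, in the derived category of $Y$, to the restriction of a bounded complex of finitely generated free $A$-modules.
\end{theorem}

\subsection{The Characterization}

We first identify lengths that every domain with completion $T$ must have. We then identify lengths that the rings $A_J$ omit. Under our hypothesis on the components, every element of $\cD(T)\setminus\{1\}$ will be of one of these two kinds.

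\begin{defn}
An integer $m\geq2$ is \textit{isolated} if there is a nonempty set $\mathcal C$ of minimal prime ideals of $T$ of dimension $m$ such that $\dim(T/(P+P'))\leq m-2$ for all $P\in\mathcal C$ and $P'\in\Min T\setminus\mathcal C$. The set of isolated integers is denoted by $\cI(T)$.
\end{defn}

Taking all components of the largest dimension shows that $\dim T\in\cI(T)$.

\begin{lemma}\label{forced}
If $A$ is a local domain with $\widehat A=T$, then $\cI(T)\subseteq\cL(A)$.
\end{lemma}

\begin{proof}
Let $m$ and $\mathcal C$ be as in the definition. Let $Z'$ be the union of the components given by $\mathcal C$, and let $Z''$ be the union of the others. No nonmaximal prime ideal of $T$ contains $M\cap A$. So by prime avoidance we can choose $a_1,\dots,a_{m-2}\in M\cap A$ such that every irreducible component of $Z'\cap V(a)$ has dimension two and $Z'\cap Z''\cap V(a)\subseteq\{M\}$.

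Let $Y$ and $U$ be the punctured spectra of $A/aA$ and $T/aT$. Then $U$ is the disjoint union of the closed sets $U'=U\cap Z'$ and $U''=U\cap Z''$. Let $\varepsilon\in\Gamma(U,\cO_U)$ be $0$ on $U'$ and $1$ on $U''$. The cokernels of $A\to\Gamma(Y,\cO_Y)$ and $T\to\Gamma(U,\cO_U)$ are $H^1_{M\cap A}(A/aA)$ and $H^1_M(T/aT)$, and the natural map between these modules is an isomorphism. Hence some $s\in\Gamma(Y,\cO_Y)$ pulls back to $\varepsilon+t$ with $t\in T$. After adding an element of $A$ to $s$, we may assume that $t\in M$.

Now $\varepsilon+t$ is a unit on $U''$, so its zero set is $U'\cap V(t)$. This set is nonempty because $Z'\cap V(a)$ has dimension two. Let $V(I)$ be the closure in $\Spec A$ of the zero set of $s$. Then $V(IT)\setminus\{M\}=U'\cap V(t)$, which misses $Z''$. By Lemma \ref{curves}(ii), $m\in\cL(A)$.
\end{proof}

For a closed set $Z\subseteq\Spec T$, we identify $G_0(Z)$ with the Grothendieck group of finitely generated $T$-modules supported on $Z$.

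\begin{defn}\label{removable}
An integer $m\in\cD(T)\setminus\{1\}$ is \textit{removable} if there exist
\begin{enumerate}
\item[(i)] a closed set $Z_0$ that lies in the union of the components of dimension greater than $m$ and contains no minimal prime ideal of $T$,
\item[(ii)] an ordering $P_1,\dots,P_r$ of all the minimal prime ideals of dimension $m$, and
\item[(iii)] elements $g_i\in M\setminus P_i$,
\end{enumerate}
such that, with $Z_i=Z_0\cup V(P_1)\cup\dots\cup V(P_i)$, each module $T/(P_i+g_iT)$ is supported on $Z_{i-1}$ and has torsion class in $G_0(Z_{i-1})$.
\end{defn}

The next lemma is the step that excludes chains.

\begin{lemma}\label{omit}
Let $T$, $J$, and $A=A_J$ be as in Theorem \ref{construction}. Let $m$ be removable, with data as in Definition \ref{removable}, and suppose that $V(J)\cap Z_r=\{M\}$. Then $m\notin\cL(A)$.
\end{lemma}

\begin{proof}
Otherwise, $A$ has a prime ideal $\fp$ of dimension one and height $m-1$. By Lemma \ref{curves}(i), each point of $V(\fp T)\setminus\{M\}$ lies on a component of dimension $m$, and so it lies outside $V(J)$. Hence $\fp$ belongs to the regular scheme $Y$ of Theorem \ref{construction}. By Lemma \ref{curves}(i) again, $V(\fp T)\setminus\{M\}$ misses $Z_0$. Let $i$ be the least index such that this set meets $V(P_i)$, and let $Q_1,\dots,Q_s$ be the points of the intersection. None of them lies in $Z_{i-1}$, so none contains $g=g_i$.

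The sheaf on $Y$ defined by $A/\fp$ has rank zero, so its class in $K_0(Y)$ is zero. By Theorem \ref{thomason}, it is the restriction of a bounded complex $F$ of finitely generated free $A$-modules. The complex $F\otimes_AT$ is exact outside $V(\fp T)\cup V(J)$, and this set meets $Z_{i-1}$ only in $M$. Therefore
\[\chi(N)=\sum_n(-1)^n\ell\big(H_n(F\otimes_AN)\big)\]
defines a homomorphism $G_0(Z_{i-1})\to\mathbb Z$. Put $B=T/P_i$. The class of $B/gB$ is torsion, so $\chi(B/gB)=0$.

We compute this number in a second way. If $H$ is a finitely generated module supported on $\{Q_1,\dots,Q_s,M\}$, then
\[\ell(H/gH)-\ell(0:_Hg)=\sum_l\ell(H_{Q_l})\,\ell\big(T/(Q_l+gT)\big),\]
since both sides are additive and they agree on $T/M$ and on each $T/Q_l$. Apply this to the modules $H_n(F\otimes_AB)$, and use the long exact sequence for multiplication by $g$ on $F\otimes_AB$. We obtain
\[\chi(B/gB)=\sum_l\ell\big(T/(Q_l+gT)\big)\sum_n(-1)^n\ell\big(H_n(F\otimes_AB_{Q_l})\big).\]
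The complex $F_\fp$ is homotopy equivalent to the Koszul complex on a regular system of parameters $f_1,\dots,f_{m-1}$ of $A_\fp$. These elements are a system of parameters of the $(m-1)$-dimensional ring $B_{Q_l}$. By Serre's theorem \cite[\S4.7]{bh}, the inner sum is their multiplicity $e(f;B_{Q_l})$, which is positive. Since $s\geq1$, we get $\chi(B/gB)>0$, a contradiction.
\end{proof}

To make a length appear, we use the device of \cite[Lemma 3.6]{avery}: we arrange for a suitable prime ideal of dimension one to be extended from $A$. Lemma \ref{omit} lets us do this without creating unwanted removable lengths.

\begin{theorem}\label{general}
Suppose that $T$ is torsion-free and $\dep T>0$. Let $L$ be a set with $\dim T\in L\subseteq\cD(T)\setminus\{1\}$. Then there is a local domain $A$ with $\widehat A=T$ such that the following hold:
\begin{enumerate}
\item[(i)] $L\subseteq\cL(A)$, and every removable element of $\cL(A)$ belongs to $L$,
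\item[(ii)] $A_\fp$ is regular for all but at most $|L|$ prime ideals $\fp$, and for all nonmaximal $\fp$ if $T$ is reduced, and
\item[(iii)] if $\dep T>1$ and $2\notin L$, then $A$ is a UFD.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix data as in Definition \ref{removable} for every removable integer. Let $\Omega$ be the union of the resulting sets $Z_0$, the non-Cohen--Macaulay locus of $T$, and, if $T$ is reduced, the singular locus of $T$. Since $T$ is excellent, $\Omega$ is closed. It contains no minimal prime ideal.

For each $m\in L$ with $m<\dim T$, choose $P\in\Min T$ of dimension $m$. Choose $a_1\in M\setminus P$ vanishing on $\Omega$ and on all the other components, and extend it to a system of parameters $a_1,\dots,a_m$ of $T/P$. Let $Q_m$ be minimal over $P+(a_2,\dots,a_m)$. Then $Q_m$ has dimension one and does not contain $a_1$. So $Q_m\notin\Omega$, the only component through $Q_m$ is $V(P)$, and $T_{Q_m}$ is Cohen--Macaulay of dimension $m-1$.

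Let $J$ be the intersection of the $Q_m$, with $J=M$ if there are none. Then $V(J)$ consists of $M$ and the $Q_m$. So the grade of $J$ is the minimum of $\dep T$ and the numbers $m-1$. This is positive, and it is at least two under the hypotheses of (iii). Let $A=A_J$. Then (iii) holds by Theorem \ref{construction}.

By Theorem \ref{construction}(i), the ideal $\fq_m=Q_m\cap A$ satisfies $\fq_mT=Q_m$. So $m\in\cL(A)$ by Lemma \ref{curves}(ii), and of course $\dim T\in\cL(A)$. For a removable integer outside $L$, the set $Z_r$ contains no $Q_m$, so Lemma \ref{omit} applies. This proves (i).

Finally, $A$ is regular except possibly at the $\fq_m$ and at its maximal ideal. If $T$ is reduced, then $T_{Q_m}$ is regular, and so is $A_{\fq_m}$ by faithful flatness.
\end{proof}

Taking $L=\{m,\dim T\}$ recovers the sufficiency of the conditions in both main theorems of \cite{avery}. To obtain an exact answer, we compare Lemma \ref{forced} with Theorem \ref{general}.

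\begin{defn}
A complete local domain $B$ is \textit{$G_0$-trivial} if it is normal and $G_0(B)\otimes\mathbb Q\cong\mathbb Q$.
\end{defn}

The second condition says that every module of rank zero has torsion class. Regular rings are $G_0$-trivial. So is every complete normal local domain with a module-finite regular extension domain, because restriction of scalars is onto on $G_0\otimes\mathbb Q$. This includes quotient singularities.

\begin{lemma}\label{dichotomy}
Suppose that $T/P$ is $G_0$-trivial for every $P\in\Min T$. Then every $m\in\cD(T)\setminus\{1\}$ that is not isolated is removable.
\end{lemma}

\begin{proof}
Let $B$ be $G_0$-trivial and let $\fq$ be a nonzero prime ideal of $B$. The localization sequence \cite[Chapter V]{weibel} contains the exact sequence
\[\operatorname{Frac}(B)^\times\xrightarrow{\ \partial\ }\varinjlim_{b\neq0}G_0(B/bB)\longrightarrow G_0(B),\qquad\partial(a/b)=[B/aB]-[B/bB].\]
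So $k[B/\fq]=\partial g$ for some $k>0$ and some $g$. Taking lengths at the height-one prime ideals computes the divisor of $g$. Since $B$ is normal, we conclude the following.
\begin{enumerate}
\item[(a)] If $\height\fq=1$, then $g\in B$ and $\sqrt{gB}=\fq$.
\item[(b)] If $\height\fq\geq2$, then $g$ is a unit. Hence $[B/\fq]$ is torsion in $G_0(B/bB)$ for some nonzero $b\in\fq$.
\end{enumerate}

We order the minimal prime ideals of dimension $m$ inductively. Suppose that $P_1,\dots,P_{i-1}$ have been chosen and that the set $\mathcal C$ of the remaining ones is nonempty. Since $m$ is not isolated, there are $P_i\in\mathcal C$ and $P_i'\in\Min T\setminus\mathcal C$ that lie in a common prime ideal $\mathfrak d_i$ of dimension $m-1$. Then $P'_i$ has dimension at least $m$. So either it is one of $P_1,\dots,P_{i-1}$ or its dimension exceeds $m$.

By (a), there is $g_i$ such that $\sqrt{P_i+g_iT}=\mathfrak d_i$. The module $T/(P_i+g_iT)$ has a finite filtration with factors $T/\fq$, where $\fq\supseteq\mathfrak d_i\supsetneq P_i'$. If $P_i'$ is one of $P_1,\dots,P_{i-1}$, each factor has torsion class in $G_0(V(P_i'))$. Otherwise $\height(\fq/P_i')\geq2$, and by (b) each factor has torsion class in $G_0(V(P_i'+bT))$ for some $b\notin P_i'$. Let $Z_0$ be the union of the finitely many sets $V(P_i'+bT)$ obtained in this way. These data satisfy Definition \ref{removable}.
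\end{proof}

Our first main theorem now follows.

\begin{theorem}\label{exact}
Let $T$ be a complete local ring with $\dim T\geq3$ such that $T/P$ is $G_0$-trivial for every $P\in\Min T$, and let $L$ be a set of integers. There is a local domain $A$ with $\widehat A\cong T$ and $\cL(A)=L$ if and only if
\begin{enumerate}
\item[(i)] $T$ is torsion-free,
\item[(ii)] $\dep T>0$, and
\item[(iii)] $\cI(T)\subseteq L\subseteq\cD(T)\setminus\{1\}$.
\end{enumerate}
There is a local UFD with these properties if and only if, in addition, $\dep T>1$ and $2\notin L$.
\end{theorem}

\begin{proof}
The conditions are necessary by Theorem \ref{lechheitmann}, Lemma \ref{curves}(iii), and Lemma \ref{forced}. Conversely, (iii) implies that $\dim T\in L$, so we may take $A$ as in Theorem \ref{general}. An element of $\cL(A)\setminus L$ would lie in $\cD(T)\setminus\{1\}$ and would not be isolated. It would be removable by Lemma \ref{dichotomy}, contrary to Theorem \ref{general}(i). Hence $\cL(A)=L$. Under the additional conditions, $A$ is a UFD by Theorem \ref{general}(iii).
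\end{proof}

\subsection{Completions of Catenary Domains and Catenary UFDs}

The case $L=\{\dim T\}$ of Theorem \ref{exact} is the catenary counterpart of the characterizations in \cite{avery}.

\begin{corollary}\label{catenary}
Suppose that $T/P$ is $G_0$-trivial for every $P\in\Min T$. Then $T$ is the completion of a catenary local domain if and only if it is torsion-free, $\dep T>0$, and $\cI(T)=\{\dim T\}$. The same holds for catenary local UFDs with $\dep T>1$ in place of $\dep T>0$.
\end{corollary}

We now drop the hypothesis on the components and show that $A_M$ has as few lengths as possible. The reason is that the equations used to build it are successively linear, so they have nearby solutions in any other domain with completion $T$.

\begin{lemma}\label{approximate}
Let $B$ be a local domain with $\widehat B=T$, and let $R$ be the ring built in the proof of Theorem \ref{construction} for $J=M$. Every finite subset of $R$ lies in a subring $S\subseteq R$ with the following property: for each $n$, there is a ring homomorphism $\psi\colon S\to B$ with $\psi(x)\equiv x\pmod{M^n}$ for all $x\in S$.
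\end{lemma}

\begin{proof}
Each $dv_\alpha$ involves only finitely many $v_\beta$, all with $\beta<\alpha$. By transfinite induction, any finite subset of $R$ therefore lies in a ring $S_r$, where
\[S_0=\Lambda[h],\qquad S_i=S_{i-1}[v_{\alpha_i}],\qquad dv_{\alpha_i}\in K(S_{i-1}),\qquad\alpha_1<\dots<\alpha_r.\]
We show by induction that each $S_i$ has the required property. The polynomial ring $S_0$ has it because $B$ is dense in $T$.

Let $i\geq1$, and put $v=v_{\alpha_i}$ and $z=dv$. The ideal $M=hT$ kills the homology of $K(T)$. So by the Artin--Rees Lemma there is $a\geq1$ such that, for all $n$, every cycle in $M^{n+a}K(T)$ lies in $d(M^nK(T))$. Choose $\psi\colon S_{i-1}\to B$ congruent to the inclusion modulo $M^{n+a+1}$, and close enough to it that $\psi(h_1)\neq0$. Write $\psi(h_j)=\sum_l\gamma_{jl}h_l$, where $(\gamma_{jl})$ is congruent to the identity matrix modulo $M^{n+a}$. Let $\theta$ be the automorphism of the exterior algebra $K(T)$ with $\theta(e_j)=\sum_l\gamma_{jl}e_l$. If $d'$ is the Koszul differential of $\psi(h)$, then $d\theta=\theta d'$.

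Since $d'\psi(z)=0$, the element $\theta\psi(z)-z$ is a $d$-cycle in $M^{n+a}K(T)$. So it equals $dy$ for some $y\in M^nK(T)$. Then $\theta^{-1}(v+y)$ solves the equation $d'W=\psi(z)$ and is congruent to $v$ modulo $M^n$. This equation is a linear system with coefficients in $B$. By faithful flatness it has a solution over $B$, and its homogeneous solutions over $T$ are spanned by those over $B$. By density, it has a solution over $B$ that is congruent to $v$ modulo $M^n$.

This solution extends $\psi$ to $S_{i-1}[W]/(dW-z)$. The computation \eqref{chart} is valid over $S_{i-1}$. Together with the algebraic independence in Lemma \ref{adjoin}, it shows that the surjection $S_{i-1}[W]/(dW-z)\to S_i$ becomes an isomorphism when $h_1$ is inverted. Since $B$ is a domain and $\psi(h_1)\neq0$, the extension of $\psi$ factors through $S_i$.
\end{proof}

\begin{theorem}\label{least}
Let $T$ be a torsion-free complete local ring with $\dim T\geq3$ and $\dep T>0$. There is a local domain $A$ with $\widehat A=T$ such that the following hold:
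\begin{enumerate}
\item[(i)] $\cL(A)\subseteq\cL(B)$ for every local domain $B$ with $\widehat B\cong T$,
\item[(ii)] $A_\fp$ is regular for every nonmaximal prime ideal $\fp$, and
\item[(iii)] if $\dep T>1$, then $A$ is a UFD.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A=A_M$, so that (ii) and (iii) hold by Theorem \ref{construction}. Identify $\widehat B$ with $T$. Let $m\in\cL(A)$, and let $\fp$ be a prime ideal of $A$ of dimension one and height $c=m-1$. By Lemma \ref{curves}(i), the set $V(\fp T)\setminus\{M\}$ meets only components of dimension $m$. Fix a point $Q$ of this set and a minimal prime ideal $P\subseteq Q$, and put $\overline T=T/P$.

Choose $f=(f_1,\dots,f_c)$ in $\fp$ so that $f$ generates $\fp A_\fp$ and $\dim(\overline T/f\overline T)=1$. To do so, use prime avoidance to choose $f_i$ outside $(f_1,\dots,f_{i-1})A_\fp+\fp^2A_\fp$ and outside the minimal prime ideals of $(f_1,\dots,f_{i-1})\overline T$. The latter have dimension at least two, so they do not contain $\fp$. Extend $f$ to generators $f_1,\dots,f_s$ of $\fp$, and choose $g\in(M\cap A)\setminus\fp$ with $g\fp\subseteq fA$. After multiplying by units of $A$, we may assume that $g$ and the $f_i$ lie in a ring $S$ as in Lemma \ref{approximate}, and that $gf_i\in fS$ for all $i$.

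If $f,x$ is a system of parameters of $\overline T$, the associativity formula for multiplicities \cite{lech57} states that
\begin{equation}\label{assoc}
e(f,x;\overline T)=\sum_\fq e(f;\overline T_\fq)\,\ell\big(\overline T/(\fq+x\overline T)\big),
\end{equation}
where $\fq$ runs over the minimal prime ideals of $f\overline T$. Choose $t\in M$ so that $f,t$ is a system of parameters, and let $k$ be large. If $g\in\fq$, then $t^k+g$ and $t^k$ agree in $\overline T/\fq$. If $g\notin\fq$, then $t^k+g$ generates the same ideal of $\overline T/\fq$ as $g$ does, and this ideal strictly contains the one generated by $t^k$. The second case occurs for $\fq=Q/P$. Hence $f,t^k+g$ is a system of parameters, and
\begin{equation}\label{strict}
e(f,t^k+g;\overline T)<e(f,t^k;\overline T).
\end{equation}

Take $\psi\colon S\to B$ as in Lemma \ref{approximate}, and put $I=(\psi(f_1),\dots,\psi(f_s))B$. By Nakayama's Lemma, an $M$-primary ideal does not change when its generators are altered by elements of a sufficiently high power of $M$. So for large $n$, the set $V(IT)\setminus\{M\}$ meets only components of dimension $m$, and \eqref{strict} holds with $\psi(f)$ and $\psi(g)$ in place of $f$ and $g$.

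Suppose that $V(IT)=\{M\}$. Since $\psi(g)I\subseteq\psi(f)B$, the element $\psi(g)$ then lies in every minimal prime ideal of $\psi(f)\overline T$. Formula \eqref{assoc} for $\psi(f)$ makes the two multiplicities equal, a contradiction. So $V(IT)\setminus\{M\}$ is nonempty, and $m\in\cL(B)$ by Lemma \ref{curves}(ii).
\end{proof}

\begin{corollary}\label{catenaryufd}
If $T$ is the completion of a catenary local domain, then it is the completion of a catenary local domain with an isolated singularity. If $T$ is also the completion of some local UFD, then it is the completion of a catenary local UFD with an isolated singularity.
\end{corollary}

\begin{proof}
The ring $A$ of Theorem \ref{least} has $\cL(A)=\{\dim T\}$. In the second case $\dep T>1$ by Theorem \ref{lechheitmann}, so $A$ is a UFD.
\end{proof}

\section{Forced and Avoidable Noncatenarity}

We first apply our results to the rings used in \cite[Example 3.9]{avery} to produce noncatenary UFDs. Each of them is also the completion of a catenary UFD. In this section $k$ is any field.

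\begin{proposition}\label{upper}
Let $2<m<n$. There is a catenary local UFD of dimension $n$, with an isolated singularity, whose completion has a minimal prime ideal of dimension $m$.
\end{proposition}

\begin{proof}
Let
\[T=\frac{k\llbracket x,y_1,\dots,y_{n-m+1},z_1,\dots,z_{m-1}\rrbracket}{(x)\cap(y_1,\dots,y_{n-m+1})}.\]
The two components are regular, have dimensions $n$ and $m$, and meet in dimension $m-1$. So $\cI(T)=\{n\}$. Also, $z_1,z_2$ is a regular sequence. Now apply Corollaries \ref{catenary} and \ref{catenaryufd}.
\end{proof}

\begin{remark}
Ratliff and McAdam \cite{rm} proved that the completion of a local domain $(A,\mathfrak m)$ has a minimal prime ideal of dimension $m$ if and only if $m+1\in\cL(A[X]_{(\mathfrak m,X)})$. The Upper Conjecture (see \cite{ratliff}) predicted that $m\in\cL(A)$ in this situation unless $m=1$. Its failure for $m=2$ follows from \cite{heitmann93}. Proposition \ref{upper} shows that it fails for every $m>2$ as well. $\clubsuit$
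\end{remark}

Next we show that the lengths that must occur and the lengths that may occur can be prescribed independently.

\begin{proposition}
Let $E\subseteq D$ be finite sets of integers greater than two with $\max D\in E$. There is a complete local ring $T$ such that the sets $\cL(A)$, as $A$ runs over the local UFDs with completion $T$, are exactly the sets $L$ with $E\subseteq L\subseteq D$.
\end{proposition}

\begin{proof}
Let $n=\max D$. In an affine space over $k$ with coordinates $x_1,\dots,x_n$ and $y_m,z_m$ for $m\in D\setminus\{n\}$, take the union of the coordinate subspaces spanned by the following sets of axes:
\[\{x_1,\dots,x_n\},\qquad\{x_1,\dots,x_{m-1},y_m\}\ \ (m\in D\setminus E),\qquad\{x_1,\dots,x_{m-2},y_m,z_m\}\ \ (m\in E\setminus\{n\}).\]
Let $T$ be the completed local ring of this reduced scheme at the origin. Its components are regular, $\cD(T)=D$, and $\cI(T)=E$. Every component contains the $x_1$-axis, so $T=T'\llbracket x_1\rrbracket$ with $T'$ reduced of positive dimension. Hence $\dep T>1$, and Theorem \ref{exact} applies.
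\end{proof}

Finally, we show that Theorem \ref{exact} is false if the components are only assumed to be normal. We need a descent lemma. Its last step is a perturbation argument of a standard kind; compare \cite{fsw}.

\begin{lemma}\label{extended}
Let $A$ be a local ring with completion $(T,M)$, and let $U=\Spec T\setminus\{M\}$. Let $N$ be a finitely generated $T$-module that is locally free on $U$ and whose class in $K_0(U)$ is an integer multiple of $[\cO_U]$. Then $N$ is extended, that is, $N\cong N_0\otimes_AT$ for a finitely generated $A$-module $N_0$.
\end{lemma}

\begin{proof}
By Theorem \ref{thomason}, $F|_U\cong N|_U$ for a bounded complex $F$ of finitely generated free $T$-modules. Let $C_n$ be the homotopy fiber of the map from $T$ to the Koszul complex on the $n$th powers of generators of $M$. Then $C_n$ is perfect and $C_n|_U\cong\cO_U$. The \v Cech complex computing $R\Gamma(U,N)$ is the direct limit of the complexes $\Hom(C_n,N)$. So, after replacing $F$ by some $F\otimes C_n$, we may assume that the isomorphism comes from a map $F\to N$.

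The cone $C$ of this map has homology of finite length, so $C\otimes_AT\to C$ is a quasi-isomorphism. The minimal free resolution of $C$ over $T$ is therefore obtained by base change from $A$. In high degrees it agrees with the minimal free resolution of $N$. So a high syzygy of $N$ is extended.

It remains to show that if $0\to N'\xrightarrow{\iota}T^r\to N''\to0$ is exact, $N'=N_0'\otimes_AT$, and $N''$ is locally free on $U$, then $N''$ is extended. Some power $M^a$ kills $\Ext^1_T(N'',T^r)$. So every element of $M^{a+1}\Hom_T(N',T^r)$ has the form $\beta\iota$, where $\beta$ is a matrix with entries in $M$. Since $\Hom_A(N_0',A^r)$ is dense in $\Hom_T(N',T^r)$, it contains a map whose completion is $(1+\beta)\iota$ for such a $\beta$. As $1+\beta$ is invertible, the cokernel of that map has completion isomorphic to $N''$.
\end{proof}

\begin{example}\label{cone}
Let
\[T=\frac{k\llbracket a,b,c,d,u,v\rrbracket}{(a,b)\cap(ad-bc,u,v)}.\]
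One component is regular of dimension four. The other is the spectrum of the normal three-dimensional ring $B=k\llbracket a,b,c,d\rrbracket/(ad-bc)$. They meet in dimension two, so $\cI(T)=\{4\}$. The ring $T$ is torsion-free and has positive depth. We claim that, nevertheless, $3\in\cL(A)$ for every local domain $A$ with completion $T$.

Let $U$ be the punctured spectrum of $T$, and let $U_1$ and $U_2$ be those of the two components, in the order above. The subscheme $S=U\cap V(c,d,u,v)$ misses $U_1$ and has codimension one in the regular scheme $U_2$. So $S$ is a Cartier divisor on $U$. It is the punctured spectrum of $k\llbracket a,b\rrbracket$, so $\cO_U(S)|_S$ is trivial. Hence
\[[\cO_U(S)]-[\cO_U]=[\cO_S]=[\cO_U]-[\cO_U(-S)]\]
in $K_0(U)$, and the bundle $\mathcal E=\cO_U(S)\oplus\cO_U(-S)$ has class $2[\cO_U]$. Its section $s=(1,0)$ has no zero on $U_1$.

Choose a finitely generated submodule $N\subseteq\Gamma(U,\mathcal E)$ that contains $s$ and restricts to $\mathcal E$ on $U$. By Lemma \ref{extended}, we may write $N=N_0\otimes_AT$. The zero set of $s$ in $U$ is defined by the ideal $N^*(s)=\{\varphi(s)\mid\varphi\in\Hom_T(N,T)\}$. So $N^*(s)+(a,b)$ contains some $M^n$. Choose $s_0\in N_0$ with $s_0-s\in M^{n+1}N$. By Nakayama's Lemma, $N^*(s_0)+(a,b)$ contains $M^n$, so $s_0$ has no zero on $U_1$.

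Suppose that $s_0$ had no zero on $U_2$. Since $\det\mathcal E$ is trivial, $\mathcal E|_{U_2}$ would be an extension of $\cO_{U_2}$ by itself. This extension would split, because $H^1(U_2,\cO_{U_2})=H^2_M(B)=0$. Taking global sections would then make the nonprincipal ideal $(c,d)B$ a direct summand of $B^2$, which is impossible.

The ideal $I=N_0^*(s_0)$ of $A$ satisfies $IT=N^*(s_0)$. We have shown that $V(IT)\setminus\{M\}$ is nonempty and misses $U_1$. By Lemma \ref{curves}(ii), $3\in\cL(A)$.
\end{example}

Thus, for general $T$, the least set of Theorem \ref{least} is not determined by the dimensions of the components and of their intersections. It contains every isolated integer and no removable integer, and by Theorem \ref{general} the greatest set is $\cD(T)\setminus\{1\}$. When the components are not all $G_0$-trivial, we do not have an explicit description of the least set in general, and we do not know whether every set between the least and the greatest occurs.

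\begin{thebibliography}{99}

\bibitem{avery}
C.~I. Avery, C.~Booms, T.~M. Kostolansky, S.~Loepp, and A.~Semendinger.
Characterization of completions of noncatenary local domains and noncatenary local UFDs.
{\em J. Algebra}, 524:1--18, 2019. Numbering as in arXiv:1709.03825.

\bibitem{baron}
D.~Baron, A.~Eltigani, S.~Loepp, A.~Perez, and M.~Teplitskiy.
Completions of quasi-excellent domains. arXiv:2310.00479.

\bibitem{bonat}
A.~Bonat and S.~Loepp.
Noncatenary unique factorization domains. arXiv:2402.16549.

\bibitem{bh}
W.~Bruns and J.~Herzog.
{\em Cohen--Macaulay rings}. Cambridge University Press, revised edition, 1998.

\bibitem{colbert}
C.~Colbert and S.~Loepp.
Every finite poset is isomorphic to a saturated subset of the spectrum of a Noetherian UFD.
{\em J. Algebra}, 643:340--370, 2024.

\bibitem{dugan}
E.~B. Dugan and S.~Loepp.
Completions of extremely noncatenary Noetherian UFDs. arXiv:2508.18102.

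\bibitem{fsw}
A.~J. Frankild, S.~Sather-Wagstaff, and R.~Wiegand.
Ascent of module structures, vanishing of Ext, and extended modules.
{\em Michigan Math. J.}, 57:321--337, 2008.

\bibitem{hrw}
W.~Heinzer, C.~Rotthaus, and S.~Wiegand.
{\em Integral domains inside Noetherian power series rings: constructions and examples}.
American Mathematical Society, 2021.

\bibitem{heitmann79}
R.~C. Heitmann.
Examples of noncatenary rings.
{\em Trans. Amer. Math. Soc.}, 247:125--136, 1979.

\bibitem{heitmann93}
R.~C. Heitmann.
Characterization of completions of unique factorization domains.
{\em Trans. Amer. Math. Soc.}, 337:379--387, 1993.

\bibitem{heitmann94}
R.~C. Heitmann.
Completions of local rings with an isolated singularity.
{\em J. Algebra}, 163:538--567, 1994.

\bibitem{lech57}
C.~Lech.
On the associativity formula for multiplicities.
{\em Ark. Mat.}, 3:301--314, 1957.

\bibitem{lech}
C.~Lech.
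A method for constructing bad Noetherian local rings.
In {\em Algebra, algebraic topology and their interactions}, Lecture Notes in Math. 1183, pages 241--247. Springer, 1986.

\bibitem{ls}
S.~Loepp and A.~Semendinger.
Maximal chains of prime ideals of different lengths in unique factorization domains. arXiv:1901.02790.

\bibitem{matsumura}
H.~Matsumura.
{\em Commutative ring theory}. Cambridge University Press, second edition, 1989.

\bibitem{mcadam}
S.~McAdam.
Saturated chains in Noetherian rings.
{\em Indiana Univ. Math. J.}, 23:719--728, 1973/74.

\bibitem{nagata}
M.~Nagata.
On the chain problem of prime ideals.
{\em Nagoya Math. J.}, 10:51--64, 1956.

\bibitem{ogoma}
T.~Ogoma.
Noncatenary pseudogeometric normal rings.
{\em Japan. J. Math. (N.S.)}, 6:147--163, 1980.

\bibitem{ratliff}
L.~J. Ratliff, Jr.
{\em Chain conjectures in ring theory}. Lecture Notes in Math. 647. Springer, 1978.

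\bibitem{rm}
L.~J. Ratliff, Jr. and S.~McAdam.
Maximal chains of prime ideals in integral extension domains. I.
{\em Trans. Amer. Math. Soc.}, 224:103--116, 1976.

\bibitem{tt}
R.~W. Thomason and T.~Trobaugh.
Higher algebraic $K$-theory of schemes and of derived categories.
In {\em The Grothendieck Festschrift, Vol. III}, pages 247--435. Birkh\"auser, 1990.

\bibitem{weibel}
C.~A. Weibel.
{\em The $K$-book: an introduction to algebraic $K$-theory}. American Mathematical Society, 2013.

\end{thebibliography}

\end{document}
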